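# BCS–BEC crossover in trapped one-dimensional Fermi–Hubbard chains: a pairing gap at every attraction and an exact pair-size law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attractive fermions in a trapped optical-lattice chain evolve from overlapping Cooper pairs to tightly bound molecules as the interaction grows. The trap destroys integrability, and the present picture of this crossover rests on simulations, effective models and fitted power laws. Here we obtain two results valid for every $U<0$. First, we prove that breaking a pair costs at least an energy $\Delta(U)>0$ that is independent of the chain length, the filling and the shape of a single-well trap. The closest earlier bound requires $|U|>9.66t$. Our proof takes one input from the Bethe ansatz, the magnetization plateau of the uniform chain. Second, we derive an exact sum rule for the trapped chain. In a weak trap it equates the mean pair size to the magnitude of the hopping energy per particle divided by $|U|$. This fixes the pair size across the whole crossover and gives the exponents $1$ and $2$ in the BCS and BEC limits. It also shows that the trap center returns to the BEC-like regime before it becomes insulating.

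## I. Introduction

The crossover from Bardeen–Cooper–Schrieffer (BCS) pairing to Bose–Einstein condensation (BEC) of molecules is a basic problem of fermionic superfluidity [1], and the attractive Hubbard model is its simplest lattice realization. In one dimension the uniform model is solved by the Bethe ansatz, which gives a spin gap at every attraction and filling [2–4].

Optical-lattice experiments now image the pairs directly [5], but the atoms are confined and the exact solution no longer applies. Trapped chains have therefore been studied with the local-density approximation and the density matrix renormalization group (DMRG) [6]. Recently, Diniz, Carvalho, Sanino, Iemini and França [7] combined DMRG with effective models to draw a phase diagram for the harmonic trap. It contains a BCS-like superfluid, a BEC-like superfluid, and an insulating core with superfluid edges (INS+SF). They located the crossover through the half-chain entanglement and through two power laws fitted to the range of a conditioned correlator.

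Much less has been proved. Lieb showed that the ground state is a singlet [8], and Kubo and Kishi bounded the spin susceptibility [9]. Neither result gives a size-independent gap. Such a gap is difficult to establish because the charge sector is gapless. Grover recently obtained one on arbitrary graphs at strong coupling [10]. To cover all fillings of a chain, his bound needs $|U|>4(1+\sqrt2)t\approx9.66t$, whereas the crossover of Ref. [7] lies at $|U|\lesssim4t$.

Here we remove this restriction for trapped chains. We prove a uniform pairing gap for every $U<0$ and deduce that the correlator of Ref. [7] decays exponentially in all three regimes. We then combine the gap with the Yangian symmetry of the uniform chain [11] to determine the pair size. To our knowledge, neither the gap theorem nor the pair-size law has appeared before, the latter not even for the uniform chain.

Section II defines the model and the observables. Section III presents the gap, and Section IV the pair size and the resulting phase diagram. Section V concludes. All proofs are in the Supplementary Material (SM).

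## II. Models and Methods

We set $t=1$ and $u=|U|$, and consider the open chain

$$H=\sum_{j=1}^{L-1}T_j-u\sum_j n_{j\uparrow}n_{j\downarrow}+\sum_jV_jn_j,\qquad T_j=-\sum_\sigma(c^\dagger_{j\sigma}c_{j+1,\sigma}+\mathrm{h.c.}).\tag{1}$$

The potential is a *single well*: it is non-increasing up to some site and non-decreasing after it. This includes the trap $V_j=k(j-j_0)^2$, $j_0=(L+1)/2$, of Ref. [7].

Let $m_j^a=\sum_{\sigma\sigma'}c^\dagger_{j\sigma}\sigma^a_{\sigma\sigma'}c_{j\sigma'}$ and $m_j=m_j^z=n_{j\uparrow}-n_{j\downarrow}$. The grand-canonical Hamiltonian is

$$K=H-\mu\hat N=\sum_jT_j+\frac u2\sum_jm_j^2+\sum_jw_jn_j,\qquad w_j=V_j-\mu-\frac u2.\tag{2}$$

Its lowest eigenvalue on Fock space is $\Omega$, and $E(N)$ is the lowest energy of $H$ with $N$ particles. The symbols $C,c$ denote positive absolute constants, and $C_u$ depends only on $u$.

### A. Plateau of the uniform chain

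Let $e_0(w,B)$ be the ground-state energy per site of $K-B\sum_jm_j$ for $w_j\equiv w$ and $L\to\infty$. The Bethe-ansatz solution [2–4] gives (SM, section 1)

$$e_0(w,B)=e_0(w,0)\quad\text{for all } w \text{ and } |B|\le h_*,\qquad h_*=\frac8u\int_1^\infty\frac{\sqrt{y^2-1}}{\sinh(2\pi y/u)}\,dy.\tag{3}$$

Here $h_*$ is half the Lieb–Wu gap. It increases with $u$ and behaves as $(4/\pi)\sqrt u\,e^{-2\pi/u}$ for small $u$. We take this standard result as given. It controls energies only to order $L$, so it does not by itself give a gap in a trap.

### B. Pair overlap and pair size

Let $\phi_j=\sum_{i\le j}m_i$ be the spin imbalance to the left of the bond $(j,j+1)$. In a singlet ground state with $N$ particles, define

$$\mathcal N_j=\langle\phi_j^2\rangle=-\sum_{i\le j<l}\langle m_im_l\rangle,\qquad \bar r_{\rm p}=\frac2N\sum_j\mathcal N_j.\tag{4}$$

The first quantity is a bipartite spin fluctuation [12]. In a product of singlet pairs it counts the pairs that straddle the bond, and $\bar r_{\rm p}$ is then the mean distance between partners. We call $\mathcal N_j$ the *pair overlap* and $\bar r_{\rm p}$ the *mean pair size*. Both can be read from spin-resolved images.

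## III. Pairing-Gap Results

### A. A gap at every attraction

Put $h=\min(h_*,1)$ and $\bar u=\min(u,1)$.

**Theorem 1.** *For every $u>0$, every $L$, every $\mu$ and every single-well potential, all eigenstates of $K$ with nonzero total spin have energy at least $\Omega+\Delta$, where*

$$\Delta=c\,h^{16}\bar u^{17}\ \ge\ e^{-C/\bar u}.\tag{5}$$

*For every even $N$, the ground state of $H$ is a singlet with spin gap at least $\Delta$. For even $N\le2L-2$,*

$$2E(N+1)-E(N)-E(N+2)\ge2\Delta.\tag{6}$$

No smoothness of the trap is assumed. The theorem therefore covers the steep edges of the INS+SF phase, where the density falls from two to zero within a few sites. The powers in Eq. (5) are not optimized, and at strong coupling the estimate of Ref. [10] is numerically far better. At weak coupling, Eq. (5) has the same essential singularity as $h_*$, with a larger constant in the exponent.

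The idea of the proof is that an unpaired spin is a kink in the height $\phi_j$. Spin reflection positivity shows that a kink confined to $R$ sites costs an energy of order $u/R$. Localizing the kink would ordinarily cost $t/R$, which is too much at weak coupling. The plateau and spin-rotation symmetry, however, pin block averages of $\phi_j$ near integers. If we locate the kink using only the rounded averages, most hops go unnoticed, and the cost falls to an arbitrarily small multiple of $t/R$. The difference between the two energies is the gap (SM, sections 2–5).

### B. Correlation functions

The conditioned correlator of Ref. [7] is $\mathcal P_j(r)=\langle c^\dagger_{j+r,\uparrow}c_{j\uparrow}n_{j\downarrow}\rangle$. Theorem 1 implies, for every even $N$ and every site (SM, section 6),

$$|\mathcal P_j(r)|+|\langle c^\dagger_{j+r,\uparrow}c_{j\uparrow}\rangle|+|\langle m_{j+r}m_j\rangle|\le C_u\,e^{-|r|/\xi},\qquad \xi=C/\Delta.\tag{7}$$

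Since $\mathcal P_j(0)=\langle n_{j\uparrow}n_{j\downarrow}\rangle$, the root-mean-square range used in Ref. [7] satisfies $r_{\rm rms}^2\le C_u/\langle n_{j\uparrow}n_{j\downarrow}\rangle$. At fixed local double occupancy it stays bounded as the cloud grows, however weak the attraction.

## IV. Pair-Size Results

### A. Exact sum rule

Let $\mathcal T_j=-\langle T_j\rangle$, and let $\kappa_j=\sum_\sigma\sigma(c^\dagger_{j\sigma}c_{j+1,\sigma}+\mathrm{h.c.})$, with $\sigma=\pm1$. For spin operators $O,O'$, the static susceptibility is

$$\chi(O,O')=\langle O\,(H-E(N))^{-1}O'\rangle+\langle O'(H-E(N))^{-1}O\rangle,$$

with the inverse taken on triplet states.

**Theorem 2.** *For every $u>0$, even $N$ and single-well potential, the ground state satisfies, on every bond,*

$$\mathcal T_j-2u\,\mathcal N_j=\sum_i(V_i-V_{i+1})\,\chi(\phi_j,\kappa_i)+2\chi(\phi_j,m_1-m_L).\tag{8}$$

*For the harmonic trap it follows that*

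$$\Big|\mathcal N_j-\frac{\mathcal T_j}{2u}\Big|\le C_u\Big[k\,(1+|j-j_0|)+e^{-\min(j,L-j)/\xi}\Big],\tag{9}$$

$$\Big|\bar r_{\rm p}-\frac1{Nu}\sum_j\mathcal T_j\Big|\le C_u\frac{1+kL^2}{N}.\tag{10}$$

The proof is in SM section 7. The errors vanish away from the chain ends in the *weak-trap limit*, $L\to\infty$ at fixed $u$, $kL^2$ and $N/L$. In this limit a spin correlation summed over all distances is fixed by the hopping energy of one bond.

A single pair on the infinite chain provides a check. Its wave function is $x^{|r|}$ with $u=2(x^{-1}-x)$. The mean separation is $2x^2/(1-x^4)$ and the hopping energy has magnitude $8x/(1+x^2)$. Dividing the latter by $2u$ gives the former.

### B. BCS and BEC power laws

Consider a region of the cloud with local density $0<n<2$ in the weak-trap limit. The coarse-grained hopping energy is $\mathcal T=-t\,\partial_te(t,n)$, where $e(t,n)$ is the Bethe-ansatz energy per site of the uniform chain (SM, section 7). Restoring $t$, the local overlap and the local pair size $r_{\rm p}=2\mathcal N/n$ are

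$$\mathcal N=-\frac{t\,\partial_te}{2|U|},\qquad r_{\rm p}=-\frac{t\,\partial_te}{n|U|}.\tag{11}$$

The known limits of $e$ [4] then give

$$r_{\rm p}\simeq\frac{4\sin(\pi n/2)}{\pi n}\,\frac t{|U|}\quad(|U|\to0),\qquad r_{\rm p}\simeq\frac{8\epsilon(n)}n\,\frac{t^2}{U^2}\quad(|U|\to\infty).\tag{12}$$

Here $\epsilon(n)=\langle\frac14-\mathbf S_j\cdot\mathbf S_{j+1}\rangle$ in the Heisenberg antiferromagnet at magnetization $(1-n)/2$ per site. At $n=1$ the Lieb–Wu energy gives the whole crossover in closed form:

$$r_{\rm p}=\frac4u\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega}\left[\frac1{1+e^{u\omega/2}}+\frac{u\omega}{8\cosh^2(u\omega/4)}\right]d\omega.\tag{13}$$

This interpolates between $4/(\pi u)$ and $8\ln2/u^2$.

The size $r_{\rm p}$ is a different moment from $r_{\rm rms}$, so Eq. (12) does not predict the exponents fitted in Ref. [7]. It provides a measure of the pair size whose exponents and amplitudes require no fit.

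### C. Phase diagram

We call a region BCS-like if its overlap exceeds a chosen value $\mathcal N_*$, and BEC-like otherwise. As in any crossover, $\mathcal N_*$ is a convention. Once it is chosen, the boundary is exactly

$$|U|=-\frac{t\,\partial_te(t,n)}{2\mathcal N_*}.\tag{14}$$

Two elementary bounds on $\mathcal T$ (SM, section 7) give

$$\mathcal N\le\frac t{|U|}\min(n,2-n),\qquad\mathcal N\le\frac{4t^2}{U^2}.\tag{15}$$

The BCS-like region is therefore a bounded dome in the $(n,|U|)$ plane. It is symmetric under $n\to2-n$, by particle–hole symmetry, and contains every $0<n<2$ at sufficiently weak coupling. For $|U|\ge4t$ the overlap is at most $1/4$ at every density.

The symmetry bears on a conflict noted in Ref. [7]. The entanglement across the central bond indicated a second BEC-like regime at high filling, which was removed by modifying the criterion. By Eq. (15), the central overlap vanishes as the central density approaches two, for every $U<0$. The second regime thus has an exact counterpart, a dilute gas of bound hole pairs at the trap center. Regions farther out, with $n\approx1$, can remain BCS-like at the same time.

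## V. Summary and Conclusions

Starting from the plateau of the uniform chain, we have shown that a trapped attractive Hubbard chain has a size-independent pairing gap at every interaction and filling. The gap makes the conditioned correlator short ranged. It also turns the Yangian symmetry, which the trap breaks, into a local law for the pair size and an exact crossover line.

The constants are not sharp. At weak coupling $C_u$ is exponentially large, so the first limit in Eq. (12) is taken after the weak-trap limit. We have not determined the exact value of the trapped gap, and we have not revisited the threshold for the insulating core [6,7]. Equation (9) can be tested in DMRG or in a quantum gas microscope by comparing the half-chain spin variance with the central hopping energy.

## References

1. P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).
2. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); A. A. Ovchinnikov, Sov. Phys. JETP **30**, 1160 (1970).
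3. T. B. Bahder and F. Woynarovich, Phys. Rev. B **33**, 2114 (1986).
4. F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge, 2005), especially Ch. 6.
5. T. Hartke *et al.*, Science **381**, 82 (2023).
6. V. L. Campo and K. Capelle, arXiv:cond-mat/0508095; J.-H. Hu *et al.*, Phys. Rev. B **82**, 014202 (2010).
7. G. Diniz, I. M. Carvalho, M. Sanino, F. Iemini and V. V. França, arXiv:2605.11146.
8. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
9. K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).
10. T. Grover, arXiv:2612.19847.
11. D. B. Uglov and V. E. Korepin, Phys. Lett. A **190**, 238 (1994).
12. H. F. Song *et al.*, Phys. Rev. B **85**, 035409 (2012).
13. J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).
14. C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.
15. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
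16. O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).
17. B. Fauseweh, arXiv:2612.34872.
18. S. Kerov, Amer. Math. Soc. Transl. Ser. 2 **181**, 35 (1998).
19. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
20. B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

---

# Supplementary Material

We write $\mathcal E(\psi)=\langle\psi,(K-\Omega)\psi\rangle$, also for unnormalized $\psi$, and $M^a(g)=\sum_jg_jm_j^a$. Brackets $\langle\cdot\rangle$ refer to a normalized state. We set $m_j^a=0$ outside the chain and use $\|T_j\|=2$.

## 1. Width of the plateau

A particle–hole transformation of the down spins maps the uniform chain to the repulsive one, with Zeeman field $|w|$ and chemical potential $B$ measured from the symmetric point. The Bethe-ansatz result we import [3,4] is that this chain stays half filled for $|B|\le h_c(w)$, where

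$$h_c=\frac u2-2+|w|-\int a_1\varepsilon^-d\lambda,\qquad\varepsilon=2|w|-d-a_2*\varepsilon^-.$$

Here $a_n(\lambda)$ has Fourier transform $e^{-nu|\omega|/4}$, $d(\lambda)=2\int_{-\pi}^\pi\cos^2q\;a_1(\lambda-\sin q)\,dq$, and $\varepsilon^-=\min(\varepsilon,0)$. Put $\varepsilon^+=\varepsilon-\varepsilon^-\ge0$.

The function $s(\lambda)=1/[u\cosh(2\pi\lambda/u)]$ satisfies $s+s*a_2=a_1$ and $\int s=1/2$. Integrating the equation for $\varepsilon$ against $s$ gives

$$h_c(w)=\Big(\frac u2-2+\int s\,d\Big)+\int s\,\varepsilon^+.$$

The bracket is the Lieb–Wu value $h_*$ [2], and the last term is nonnegative. This gives Eq. (3).

## 2. Consequences of spin reflection positivity

### 2.1 Cost of a spin polarization

**Lemma 1** (after Refs. [8,9]). *For every $\psi$, real $g$ and axis $a$,*

$$|\langle\psi,M^a(g)\psi\rangle|\le\|g\|_2\,\|\psi\|\sqrt{2\mathcal E(\psi)/u}.\tag{S1}$$

*Proof.* Represent $\psi$ by a matrix $X$ on the spinless Fock space, with the two species acting from the left and from the right. Put $X_L=(XX^\dagger)^{1/2}$ and $X_R=(X^\dagger X)^{1/2}$. For real symmetric $A,D$, the singular-value decomposition gives

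$$2\,\mathrm{Tr}\,X^\dagger AXD\le\mathrm{Tr}\,X_LAX_LA+\mathrm{Tr}\,X_RDX_RD.$$

Let $K(b)$ be $K$ with $m_j^2$ replaced by $(m_j-b_j)^2$, for real $b_j$. Taking $A=n_j-b_j$ and $D=n_j$ at each site gives

$$\langle K(b)\rangle_X\ge\tfrac12\big(\langle K\rangle_{X_L}+\langle K\rangle_{X_R}\big)\ge\Omega.$$

For normalized $\psi$, the choice $b_j=\langle m_j\rangle$ yields $\mathcal E(\psi)\ge\frac u2\sum_j\langle m_j\rangle^2$. Cauchy–Schwarz and spin-rotation invariance give (S1). ∎

With $b=0$, the same inequality shows that each sector $N_\uparrow=N_\downarrow=P$ has a positive semidefinite ground state.

### 2.2 Convexity in the number of pairs

**Lemma 2.** *$E(2P)$ is convex in $P$.*

We use the method of stable polynomials [13]. A Lee–Yang theorem for fermions in a pairing field is given in Ref. [14].

*Proof.* For an $L\times L$ matrix $A$, let $\Gamma(A)=\bigoplus_P\wedge^PA$. For a positive definite, number-conserving $X$, put $p_X(A)=\mathrm{Tr}\,X\Gamma(A)$, which is a linear combination of minors of $A$. Call $X$ *stable* if $p_X$ has no zero in the convex domain $\mathcal D=\{A:(A-A^\dagger)/2i>0\}$. The identity is stable, since $p_1(A)=\det(1+A)$.

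The one-body part of $e^{-\epsilon K}$ acts as $X\mapsto\Gamma(S)X\Gamma(S)$, with $S$ real, symmetric and invertible. It preserves stability because $S\mathcal DS=\mathcal D$.

The factor $e^{-\epsilon um_j^2/2}$ acts as $X\mapsto(1-s)X+s\,\Gamma(z_j)X\Gamma(z_j)$. Here $s=(1-e^{-\epsilon u/2})/2$, and $z_j$ reverses the sign of the $j$th coordinate. With $e_{jj}$ the matrix unit, write

$$p_X(A+\zeta e_{jj})=p_X(A)+\zeta\,p'(A).$$

The polynomial $p'$ does not involve row or column $j$, so $p'(z_jAz_j)=p'(A)$. It is not identically zero, since $p'(0)$ is a diagonal element of $X$. By Hurwitz's theorem, applied as $\zeta\to i\infty$, it has no zero in $\mathcal D$.

Stability now forces $\mathrm{Im}(p_X/p')>0$ on $\mathcal D$; otherwise $\zeta=-p_X/p'$ would produce a zero. This holds at both $A$ and $z_jAz_j$, with the same denominator. Hence $(1-s)p_X(A)+s\,p_X(z_jAz_j)\ne0$, and stability is preserved.

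For stable $X$, the real polynomial $p_X(z\mathbb 1)$ has only real zeros, so its coefficients are log-concave by Newton's inequalities. By the Trotter formula, the numbers $\langle\mathbb 1_P,e^{-\beta K}\mathbb 1_P\rangle$ are then log-concave in $P$. The identity $\mathbb 1_P$ has nonzero overlap with the positive semidefinite ground state of its sector. Letting $\beta\to\infty$ proves the lemma, since every spin multiplet with $2P$ particles has a member in that sector. ∎

## 3. Pinning of the averaged height

### 3.1 Unwinding a twist

Let $\alpha_1,\alpha_2,\alpha_3$ be the piecewise linear functions on $[0,2\pi]$ with the following values, and let $\alpha_4=-\alpha_2$.

| $\theta/\pi$ | 0 | 1/2 | 1 | 3/2 | 2 |
|---|---|---|---|---|---|
| $\alpha_1/\pi$ | 0 | −1/2 | 0 | −1/2 | 0 |
| $\alpha_2/\pi$ | 0 | 0 | 1/2 | 1/2 | 0 |
| $\alpha_3/\pi$ | 0 | 1 | 1 | 0 | 0 |

All four vanish at both endpoints. Checking each quarter of the interval gives

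$$e^{i\theta\sigma^z}=e^{i\alpha_1\sigma^z}e^{i\alpha_2\sigma^x}e^{i\alpha_3\sigma^z}e^{i\alpha_4\sigma^x}.$$

For any profile $\theta_j\in[0,2\pi]$, with $(a_1,\dots,a_4)=(z,x,z,x)$, it follows that

$$\|(e^{iM^z(\theta)}-1)\psi\|\le\sum_{p=1}^4\|(e^{iM^{a_p}(\alpha_p\circ\theta)}-1)\psi\|.\tag{S2}$$

A twist of the Lieb–Schultz–Mattis type [15] is thus controlled by spin rotations that vanish on both sides.

### 3.2 The pinning estimate

Fix an odd $\ell\ge9$ with $\rho:=1/(h\ell)\le1$, and put $R=\ell^{16}$. Define

$$\bar\phi_j=\frac1\ell\sum_{|r|<\ell/2}\phi_{j+r},\qquad Q_j=4\sin^2(\pi\bar\phi_j),\qquad\bar Q_j=\frac1\ell\sum_{|r|<\ell/2}Q_{j+r}.$$

**Lemma 3.** *For every interval $I$ of $R$ integers and every normalized $\psi$,*

$$\frac1R\sum_{j\in I}\langle Q_j\rangle\le C\rho\,(1+\mathcal E(\psi)).\tag{S3}$$

*Proof.* Let $J=I\cap[1,L]$ and $M_J=\sum_{j\in J}m_j$.

*(a) The plateau in the trap.* Since $w_j$ has two monotone pieces, $J$ splits into $O(\sqrt R)$ segments of three kinds: $w_j\ge3$ throughout, $w_j\le-3$ throughout, or $w_j$ varying by at most $R^{-1/2}$. Delete the bonds at the ends of all segments, and make $w_j$ constant on each segment of the third kind. This changes $K$ by an operator of norm at most $C\sqrt R$.

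Segments of the first two kinds have an empty or full ground state, with or without a field $\pm h$. A uniform open segment of $b$ sites has ground-state energy within $2$ of $b\,e_0(w,B)$, as one sees by joining many copies. By Eq. (3), the field lowers that energy by at most $4$. Therefore

$$K-\Omega\pm hM_J\ge-C\sqrt R.$$

In particular $h|\langle M_J\rangle|\le\mathcal E+C\sqrt R$. The energy of $\psi$ above the ground state of $K'=K-hM_J$ is thus at most $2\mathcal E+C\sqrt R$.

*(b) Smooth spin fluctuations.* We test $\psi$ with local dissipative maps, as in Ref. [16]. Let $g$ be real and supported on $\ell$ consecutive sites, with $|g_i|\le\pi$ and $\sum_i(g_{i+1}-g_i)^2\le C/\ell$. For each translate $g^{(j)}$ supported in $J$, define

$$A_j=\sum_ig_i^{(j)}c^\dagger_{i\uparrow}c_{i\downarrow},\qquad\mathcal L_j(O)=A_j^\dagger OA_j-\tfrac12\{A_j^\dagger A_j,O\}.$$

Apply the channels $e^{s\mathcal L_j}$ for all $j$ in one residue class modulo $\ell+1$. No term of $K'$ meets two of their supports, so the energy changes add.

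The operator $A_j$ commutes with every $n_i$ and $m_i^2$. The remaining terms of $K'$ that meet its support have total norm at most $C\ell$, and $\|\mathcal L_j\|\le C\ell^2$. Since the channels are contractions, each changes the energy by $s\langle\mathcal L_jK'\rangle$ up to an error $Cs^2\ell^5$. By (a), the total change is at least $-2\mathcal E-C\sqrt R$.

Add the same inequality with $A_j\to A_j^\dagger$ and $h\to-h$. Use $A_j=\frac12(M^x+iM^y)(g^{(j)})$, $[M_J,A_j]=2A_j$, and

$$[M^a(g),[M^a(g),T_i]]=(g_{i+1}-g_i)^2T_i.$$

The two first-order terms then sum to

$$-\tfrac12\sum_i(g^{(j)}_{i+1}-g^{(j)}_i)^2T_i-h\big[M^x(g^{(j)})^2+M^y(g^{(j)})^2\big].$$

Summing over the residue classes and choosing $s=\ell^{-6}$ gives

$$h\sum_j\langle M^x(g^{(j)})^2\rangle\le C\Big[\frac R\ell+\ell^7(\mathcal E+\sqrt R)\Big]\le C\frac R\ell(1+\mathcal E).\tag{S4}$$

By rotation invariance this holds for every axis.

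*(c) Conclusion.* We have $Q_j=|e^{2\pi i\bar\phi_j}-1|^2$ and $2\pi\bar\phi_j=M^z(\theta)$, where $\theta$ falls from $2\pi$ to $0$ in $\ell$ equal steps around $j$. The four profiles $\alpha_p\circ\theta$ meet the conditions in (b). Apply (S2), $|e^{iy}-1|\le|y|$ and (S4). Apart from $O(\ell)$ values of $j\in I$, for which we use $Q_j\le4$, either the profiles lie in $J$ or $Q_j=0$. This proves (S3). ∎

For real $x$, put $\Lambda_x(j)=R/[R^2+(j-x)^2]$. Dividing $\mathbb Z$ into intervals of length $R$ gives, for any vector $\psi$,

$$\sum_j\Lambda_x(j)\,\langle\psi,(Q_j+\bar Q_j)\psi\rangle\le C\rho\,\big(\|\psi\|^2+\mathcal E(\psi)\big).\tag{S5}$$

## 4. Low-energy states contain no kink

### 4.1 Rounding and localization

Let $f$ satisfy $f(y+1)=f(y)+1$, vanish for $|y|\le1/4$, and be linear on $[1/4,3/4]$. Define the rounded height $\tilde\phi_j=f(\bar\phi_j)$. Then

$$|\tilde\phi_j-\bar\phi_j|\le\mathrm{dist}(\bar\phi_j,\mathbb Z)\le\tfrac14Q_j^{1/2}.\tag{S6}$$

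A hop across bond $i$ changes only $\phi_i$, by $\pm1$. It therefore changes $\bar\phi_j$ by $\pm1/\ell$ for $|j-i|<\ell/2$. The rounded height changes by at most $2/\ell$, and only if $\mathrm{dist}(\bar\phi_j,\mathbb Z)\ge1/8$, in which case $Q_j^{1/2}\ge1/2$. Hence

$$\sum_j|\delta\tilde\phi_j|\le4\bar Q_i^{1/2}\le8,\tag{S7}$$

with $\bar Q_i$ evaluated before the hop.

We also need the standard IMS localization formula. Let $F_x(\eta)$ be real functions of the occupation configuration $\eta$, with $\sum_xF_x^2=1$; the sum may be an integral. Replacing $\psi$ by the family $F_x\psi$ multiplies each hopping matrix element by $1-\frac12\sum_x[F_x(\eta)-F_x(\eta')]^2$. Each configuration allows at most two hops per bond, so

$$\sum_x\mathcal E(F_x\psi)\le\mathcal E(\psi)+\sum_i\langle D_i\rangle,\qquad D_i(\eta)=\max_{\eta'}\sum_x[F_x(\eta)-F_x(\eta')]^2.\tag{S8}$$

The maximum runs over hops across bond $i$, and $D_i=0$ if there are none.

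### 4.2 The twist at scale $R$

For real $x$, put

$$\theta_j=\pi-2\arctan\frac{j-x}R,\qquad\tilde\Theta_x=\sum_j(\theta_j-\theta_{j+1})\,\tilde\phi_j.$$

**Lemma 4.** *For every $x$ and every normalized $\psi$,*

$$\langle1-\cos\tilde\Theta_x\rangle\le C\delta,\qquad\delta=\sqrt{(\rho+R\,\mathcal E(\psi))/\bar u}.\tag{S9}$$

*Proof.* Let $g$ be $\theta$ or one of the profiles $\alpha_p\circ\theta$. It samples a function of $(j-x)/R$ whose derivative has bounded variation, and

$$|g_j-g_{j+1}|\le C\Lambda_x(j),\qquad\sum_j|g_{j+1}-2g_j+g_{j-1}|\le C/R.$$

Summation by parts gives $M:=M^z(g)=\sum_j(g_j-g_{j+1})\phi_j$. Let $\tilde M$ be the same sum with $\tilde\phi_j$ in place of $\phi_j$.

Replacing $\phi_j$ by $\bar\phi_j$ replaces $g$ by its symmetric average over $\ell$ sites, which changes $M$ by at most $C\ell^2/R$. Rounding changes it by at most $C\sum_j\Lambda_x(j)Q_j^{1/2}$, by (S6). Cauchy–Schwarz and (S5) give

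$$\langle|M-\tilde M|\rangle\le C\delta.\tag{S10}$$

Now take $g=\alpha_p\circ\theta$, for which $\|g\|_2^2\le CR$. We split $\psi$ according to the sign of $\tilde M$. A related use of weakly measured trial states appears in Ref. [17]. Put

$$\vartheta=\arctan\tilde M,\qquad F_\pm=\cos(\pi/4\mp\vartheta/2),$$

so that $F_+^2+F_-^2=1$ and $F_+^2-F_-^2=\sin\vartheta$. By (S7), $D_i\le C\Lambda_x(i)^2\bar Q_i\le(C/R)\Lambda_x(i)\bar Q_i$. Equations (S5) and (S8) yield

$$\mathcal E(F_+\psi)+\mathcal E(F_-\psi)\le C(\rho+R\mathcal E)/R.$$

Applying Lemma 1 to the two vectors $F_\pm\psi$ gives $\langle M\sin\vartheta\rangle\le C\delta$.

For real $y$ one has $2-2\cos y\le3y\sin(\arctan y)$. Using this at $y=\tilde M$, and using (S10) twice, we obtain

$$\|(e^{iM}-1)\psi\|^2\le C\delta.$$

The same bound holds for the $x$ axis, because $\mathcal E$ is rotation invariant. Then (S2) gives $\langle1-\cos M^z(\theta)\rangle\le C\delta$, and (S10) with $g=\theta$ completes the proof. ∎

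## 5. Locating the kink: proof of Theorem 1

Let $\psi$ be normalized, with $\sum_jm_j=q\ge1$. Every multiplet of nonzero spin contains such a state.

In each configuration, $\tilde m_j=\tilde\phi_j-\tilde\phi_{j-1}$ has finite support and sums to $q$. Define, in the upper half-plane,

$$G(z)=\prod_j(z-j)^{-\tilde m_j}.$$

This is a Markov–Krein transform of the height [18]. It is analytic, has no zeros, and is $O(1/|z|)$ at infinity. Closing the contour upward gives

$$\int G(x+iR)^2\,dx=0.$$

For $z=x+iR$ we have $\arg(z-j)=\pi-\theta_j/2$. Since $q$ is an integer and $\tilde\Theta_x=\sum_j\theta_j\tilde m_j$, it follows that $G^2=|G|^2e^{i\tilde\Theta_x}$. The functions

$$F_x=|G(x+iR)|\Big/\Big(\int|G(y+iR)|^2dy\Big)^{1/2}$$

therefore satisfy, in every configuration,

$$\int F_x^2\,dx=1,\qquad\int F_x^2\,(1-\cos\tilde\Theta_x)\,dx=1.\tag{S11}$$

Thus $F_x$ selects positions at which the twist detects a kink.

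To bound the energy cost of this selection, consider a hop across bond $i$. By (S7),

$$\big|\delta\ln|G|\big|=\Big|\sum_j\delta\tilde\phi_j\ln\frac{|z-j-1|}{|z-j|}\Big|\le\frac{C\bar Q_i^{1/2}}{|z-i|}\le\frac CR.$$

For nonzero vectors, $\|a/\|a\|-b/\|b\|\|\le2\|a-b\|/\|b\|$. Hence

$$D_i\le\frac CR\,\bar Q_i\int F_x^2\,\Lambda_x(i)\,dx.$$

Put $\bar{\mathcal E}=\int\mathcal E(F_x\psi)\,dx$, which is finite. Inserting the last bound into (S8), and applying (S5) to each vector $F_x\psi$, gives

$$\bar{\mathcal E}\le\mathcal E(\psi)+\frac{C\rho}R(1+\bar{\mathcal E}).$$

For $\rho$ below an absolute constant, this implies $R\bar{\mathcal E}\le2R\,\mathcal E(\psi)+C\rho$.

Apply Lemma 4 to each normalized $F_x\psi$ and average with the probability density $\|F_x\psi\|^2$. By (S11) and concavity of the square root,

$$1\le C\sqrt{(\rho+R\bar{\mathcal E})/\bar u}\le C_1\sqrt{(\rho+R\,\mathcal E(\psi))/\bar u},$$

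with an absolute constant $C_1$.

Choose $\ell$ to be the least odd integer above $C_2/(h\bar u)$. Take the absolute constant $C_2$ large enough that $C_1^2\rho\le\bar u/2$ and the earlier conditions on $\ell$ and $\rho$ hold. Then

$$\mathcal E(\psi)\ge\frac{\bar u}{2C_1^2\,\ell^{16}}\ge c\,h^{16}\bar u^{17}.$$

This proves the first statement of Theorem 1. The second bound in Eq. (5) follows from the behavior of $h_*$ stated below Eq. (3).

In particular, $\Omega$ is attained only by singlets, and hence at even particle number. By Lemma 2, for each even $N$ some $\mu$ gives $E(N)-\mu N=\Omega$. This proves the statement on the spin gap. For $\mu=[E(N+2)-E(N)]/2$, both $N$ and $N+2$ attain $\Omega$. States with $N+1$ particles have half-integer spin, and Eq. (6) follows. ∎

## 6. Decay of correlations

We follow Hastings and Koma [19], using a gap only in the sector that the operators reach. Choose $\mu$ as above and let $\psi_0$ be the ground state.

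Let $O,O'$ have norms at most $C$ and act on at most two adjacent sites each, at distance $d\ge1$. Suppose both are fermionic, or both are $z$ components of spin vectors. These operators and their adjoints map $\psi_0$ to states of nonzero spin. Put

$$\varphi(s)=\langle[e^{iKs}Oe^{-iKs},O']_\pm\rangle=\int e^{-i\omega s}d\nu(\omega),$$

with the anticommutator in the fermionic case. By Theorem 1, $\nu$ is supported in $|\omega|\ge\Delta$. It has bounded total variation and total mass $\varphi(0)=0$. Therefore

$$\langle OO'\rangle=\tfrac12\int\mathrm{sgn}(\omega)\,d\nu,\qquad\chi(O,O')=\int\omega^{-1}d\nu,$$

the second formula applying to spin operators.

The fermionic Lieb–Robinson bound [20] gives $|\varphi(s)|\le C(e^{v|s|}-1)e^{-d}$. The velocity $v$ is absolute, since the interaction picture removes all on-site terms.

Replace $\mathrm{sgn}\,\omega$ by $\mathrm{erf}(\omega\tau/\sqrt2)$, and $1/\omega$ by $(1-e^{-\omega^2\tau^2/2})/\omega$. The errors are at most $C_ue^{-\Delta^2\tau^2/2}$. The two integrals become integrals of $\varphi(s)$ against the kernels

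$$\frac{i}{\pi s}e^{-s^2/2\tau^2}\qquad\text{and}\qquad\frac i2\,\mathrm{sgn}(s)\,\mathrm{erfc}\frac{|s|}{\sqrt2\,\tau}.$$

Use the Lieb–Robinson bound for $|s|\le d/2v$, and $|\varphi|\le C$ otherwise. With $\tau^2=d/(v\Delta)$, this gives

$$|\langle OO'\rangle|\le C_ue^{-d/\xi},\qquad|\chi(O,O')|\le C_ue^{-d/\xi},\qquad\xi=C/\Delta.\tag{S12}$$

For overlapping supports these bounds follow directly from the gap. Equation (7) is a special case; for $\mathcal P_j(r)$, take $O=c^\dagger_{j+r,\uparrow}$ and $O'=c_{j\uparrow}n_{j\downarrow}$.

## 7. The sum rule

### 7.1 Proof of Theorem 2

Write $s_j^+=c^\dagger_{j\uparrow}c_{j\downarrow}$, $s_j^-=(s_j^+)^\dagger$ and $a_{j\sigma}=c^\dagger_{j\sigma}c_{j+1,\sigma}$. The Yangian generator of Ref. [11], restricted to the open chain, is $\mathcal Y=Y_1+uY_2$, with

$$Y_1=\sum_{j,\sigma}\sigma\,(a_{j\sigma}-a_{j\sigma}^\dagger),\qquad Y_2=\sum_{i<l}(s_i^+s_l^--s_i^-s_l^+).$$

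It is anti-Hermitian and is the $z$ component of a spin vector.

Put $d_{j\sigma}=n_{j\sigma}-n_{j+1,\sigma}$ and

$$W_j=d_{j\downarrow}(a_{j\uparrow}+a^\dagger_{j\uparrow})-d_{j\uparrow}(a_{j\downarrow}+a^\dagger_{j\downarrow}).$$

The commutators of $Y_1$ with the three parts of $H$ are

$$\Big[\sum_jT_j,Y_1\Big]=2(m_1-m_L),\qquad\Big[\sum_jn_{j\uparrow}n_{j\downarrow},Y_1\Big]=\sum_jW_j,$$

$$\Big[\sum_jV_jn_j,Y_1\Big]=\sum_j(V_j-V_{j+1})\kappa_j.$$

The operator $Y_2$ commutes with the on-site terms of $H$. Since $T_j$ commutes with $s_j^\pm+s_{j+1}^\pm$, only the term $(i,l)=(j,j+1)$ contributes to $[T_j,Y_2]$. That term equals $a^\dagger_{j\uparrow}a_{j\downarrow}-a_{j\uparrow}a^\dagger_{j\downarrow}$. From $[T_j,a_{j\sigma}]=d_{j\sigma}=-[T_j,a^\dagger_{j\sigma}]$ we get $[T_j,Y_2]=W_j$. The terms $W_j$ cancel in $[H,\mathcal Y]$, leaving

$$[H,\mathcal Y]=\Xi:=\sum_i(V_i-V_{i+1})\kappa_i+2(m_1-m_L).\tag{S13}$$

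Next,

$$[\phi_j,Y_1]=-T_j,\qquad[\phi_j,Y_2]=\sum_{i\le j<l}(m_i^xm_l^x+m_i^ym_l^y).$$

In a singlet, the last expression has expectation $-2\mathcal N_j$. Hence $\langle[\phi_j,\mathcal Y]\rangle=\mathcal T_j-2u\mathcal N_j$.

On the other hand, $\mathcal Y\psi_0$ is a triplet, and (S13) gives $\mathcal Y\psi_0=(H-E(N))^{-1}\Xi\psi_0$. Since $\mathcal Y$ is anti-Hermitian, $\langle[\phi_j,\mathcal Y]\rangle=\chi(\phi_j,\Xi)$. This proves Eq. (8).

Acting on $\psi_0$, the operator $\phi_j$ equals both $\sum_{l\le j}m_l$ and $-\sum_{l>j}m_l$. For each term of $\Xi$, choose the sum that extends away from it. Then (S12) gives

$$|\mathcal T_j-2u\mathcal N_j|\le C_u\Big[\sum_i|V_{i+1}-V_i|\,e^{-|i-j|/\xi}+e^{-j/\xi}+e^{-(L-j)/\xi}\Big].$$

Inserting the harmonic potential gives Eq. (9), and summing over $j$ gives Eq. (10). ∎

### 7.2 Local hopping energy

In the weak-trap limit, take a window of $b$ sites with $1\ll b\ll L$, whose mean density tends to $n$ and whose mean $\mathcal T_j$ tends to $\mathcal T$. Cutting out the window costs $O(1)$, and making its potential constant costs $o(b)$. The reduced state of the window therefore has the minimal energy per site $e(1,n)$ in the limit.

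Using it as a trial state at another hopping $t$ gives

$$e(t,n)\le e(1,n)-(t-1)\mathcal T.$$

As this holds on both sides of $t=1$, we have $\mathcal T=-\partial_te$ there. Equation (9) then gives Eq. (11).

The function $e$ is concave in $t$, so its limits may be differentiated. Equation (12) follows from $e\to-(4t/\pi)\sin(\pi n/2)$ as $u\to0$, and from $e+un/2\simeq-4t^2\epsilon(n)/u$ as $u\to\infty$. Equation (13) follows from [2]

$$e(t,1)=-\frac u2-4t\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega\,(1+e^{u\omega/2t})}\,d\omega.$$

Finally, $-T_j\le n_j+n_{j+1}$ and $-T_j\le4-n_j-n_{j+1}$, so $\mathcal T\le2\min(n,2-n)$. Also, $T_j$ reverses the parity of $\phi_j$, and the probability that $\phi_j$ is odd is at most $\mathcal N_j$. Hence $\mathcal T_j\le4\sqrt{\mathcal N_j}$. Combining these two bounds with $\mathcal T=2u\mathcal N$ gives Eq. (15).
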